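\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bC}{{\bf C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

\title{Lifschitz tail in a magnetic field:\\ a short proof for Gaussian impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Erd\H os' theorem on the Lifschitz
tail of the Landau Hamiltonian with repulsive Poissonian impurities of
Gaussian decay. Consider the energy of a state in the lowest Landau level
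as a function of the position of one Gaussian impurity. The Laplacian of
its logarithm is bounded from below, and this bound already contains the
sum of the classical and quantum terms in the exponent. The theorem then
follows from the planar isoperimetric inequality and a union bound over
clusters of empty squares.
\end{abstract}

\medskip\noindent
{\it Running title:} Magnetic Lifschitz Tail: A Short Proof.

\section{Introduction}

A charged particle in the plane, subject to a constant magnetic field $B$
and to repulsive Poissonian impurities, can have an energy $E$ close to the
bottom of the spectrum only by occupying a large region with few
impurities. Such regions are rare, and the resulting decay of the
integrated density of states $N(E)$ is the magnetic Lifschitz tail.

Its form depends on the range of the single-site potential. For algebraic
decay, Broderix, Hundertmark, Kirsch and Leschke \cite{BHKL} found a
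{\it classical} tail, which does not involve $B$. For compact support,
Erd\H os \cite{E98} found a {\it quantum} tail, which does not involve the
shape of the potential. Hupfer, Leschke and Warzel \cite{HLW1,HLW2} showed
that the transition occurs at Gaussian decay. In that case they proved a
lower bound on $N(E)$ in which the classical and quantum exponents add up,
and they conjectured it to be sharp.

The matching upper bound is due to Erd\H os \cite{E01}, and to our
knowledge his has remained the only proof. It builds on the long paper
\cite{E98}. Its ingredients are a Tauberian argument, two localization
steps, a magnetic version of Sznitman's enlargement of obstacles \cite{Sz}
with Brownian exit time estimates and flux tubes, and the magnetic
rearrangement inequality of \cite{E96}.

Here we give a proof that needs none of these ingredients. Apart from the
definition of $N(E)$, it uses the explicit form of the lowest Landau level
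and textbook analysis.

\subsection{Definitions}

The single-site potential is assumed to satisfy
\begin{equation}\label{V1}
  V^{(0)}\in L^2_{loc}(\bR^2),\qquad V^{(0)}\ge 0,
\end{equation}
and to have {\bf Gaussian decay}: for some $0<\lambda<\infty$,
\begin{equation}\label{gauss}
  \lim_{|x|\to\infty}\frac{\log V^{(0)}(x)}{|x|^2}=-\frac1{\lambda^2}.
\end{equation}
The impurities $x_i(\om)$ form a Poisson process of intensity $\nu>0$ in
$\bR^2$, with expectation $\cE$. The potential
$V_\om(x):=\sum_i V^{(0)}(x-x_i(\om))$ is almost surely in $L^2_{loc}$.
For $B>0$ we put $\ell_B:=B^{-1/2}$, $A(x):=\frac B2(-x_2,x_1)$ and
$$
  H_0:=\tfrac12\big[(-i\nabla-A)^2-B\big],\qquad H_\om:=H_0+V_\om .
$$
The Dirichlet restriction $H_{Q,\om}$ of $H_\om$ to an open square $Q$ has
discrete spectrum and form domain $H^1_0(Q)$. Functions on $Q$ are always
extended by zero. With $P_E$ denoting the spectral projection onto
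$(-\infty,E]$, the integrated density of states is
\begin{equation}\label{dens}
  N(E):=\lim_{Q\nearrow\bR^2}\frac1{|Q|}\,\cE\Tr P_E(H_{Q,\om}),
\end{equation}
see \cite{BHKL,E98}. (As $N$ is monotone, it would be enough to have
(\ref{dens}) at its points of continuity.)

\subsection{Results}

The estimates of \cite{HLW1} place the limit points of $\log N(E)/|\log E|$
between $-\pi\nu(\lambda^2+2\ell_B^2)$ and
$-\pi\nu\max\{\lambda^2,2\ell_B^2\}$. The theorem of \cite{E01}, which we
reprove, closes this gap.

\begin{theorem}\label{main}
Under the assumptions (\ref{V1}) and (\ref{gauss}),
$$
  \lim_{E\searrow0}\frac{\log N(E)}{|\log E|}=-\pi\nu(\lambda^2+2\ell_B^2).
$$
\end{theorem}

The idea of the upper bound is the following. Let $f$ lie in the lowest
Landau level, and let $\rho(w)$ be its potential energy due to one Gaussian
of width $L$ centered at $w$. We show in Section \ref{lll} that
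$\Delta\log\rho\ge-4/(L^2+2\ell_B^2)$. It follows that, on a set $K$ of
any shape, $\rho$ exceeds its boundary maximum at most by the factor
$\exp[|K|/(\pi(L^2+2\ell_B^2))]$. A state of energy $E$ has
$\rho\lesssim E$ at the impurities, so it needs an empty region of area
about $\pi(L^2+2\ell_B^2)|\log E|$. Sections \ref{enlarge} and \ref{upper}
make this precise, and Section \ref{iso} proves the area estimate. The
lower bound, known from \cite{HLW1}, is included in Section \ref{lower}.

Several ideas have antecedents. Reducing the problem to finitely many
shapes of ``clearings'' is Sznitman's strategy \cite{Sz}, and the role of
the solution of $\Delta g=-1$ in the magnetic problem was recognized in
\cite{E98}. For alloy-type models, Klopp and Raikov \cite{KR} projected
onto a Landau level, and Klopp \cite{K}, following \cite{CHKR}, enlarged
the impurities by operator inequalities within that level. These works
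determine the order of $\log|\log N|$. The area estimate is the classical
bound on the torsion function \cite{PS,T}. The same level set argument was
applied to the lowest Landau level (the Fock space) by Nicola and Tilli
\cite{NT}, and to mixed states by Frank \cite{F}. Counting eigenfunctions
by Bessel's inequality is familiar from \cite{LY}. What is new here is to
apply the area estimate to the single-impurity energy $\rho$. This treats
the classical and quantum effects in one step, and the estimate can be
integrated over the plane without any localization.

\section{The lowest Landau level}\label{lll}

We identify $\bR^2$ with $\bC$ and recall the standard facts about $H_0$.
Its quadratic form is $\frac12\|T\psi\|^2$, where
$T:=-i\big(\partial_1+i\partial_2+\frac B2(x_1+ix_2)\big)$, and its
spectrum is $\{0,B,2B,\dots\}$. If $\Pi$ is the projection onto its
kernel, then
\begin{equation}\label{gap}
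  H_0\ge B(1-\Pi).
\end{equation}
The range of $\Pi$ consists of the square integrable functions
$f(x)=F(x)e^{-B|x|^2/4}$ with $F$ entire. The integral kernel of $\Pi$
satisfies $\int|\Pi(x,y)|^2\rd y=B/2\pi$, so by Bessel's inequality
\begin{equation}\label{bessel}
  \sum_j|\Pi\psi_j(x)|^2\le\frac B{2\pi}
\end{equation}
for any orthonormal family $\{\psi_j\}$. In particular every
$f\in\Ran\Pi$ is bounded. Finally, $H_0$ commutes with the magnetic
translations, which are translations followed by multiplication by a phase.

All our Gaussian computations come from one identity: for $a,b>0$ and
$\xi,\eta\in\bR^2$,
\begin{equation}\label{square}
  \frac{|\xi|^2}a+\frac{|\eta|^2}b=\frac{|\xi+\eta|^2}{a+b}
  +\Big(\frac1a+\frac1b\Big)\Big|\xi-\frac a{a+b}(\xi+\eta)\Big|^2 .
\end{equation}

\begin{lemma}\label{key}
Let $0\neq f\in\Ran\Pi$, $L>0$, $\gamma:=L^2+2\ell_B^2$,
$\kappa:=L^{-2}+B/2$ and
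$$
  \rho_L(w):=\int e^{-|x-w|^2/L^2}|f(x)|^2\,\rd x .
$$
(i) The function $\rho_L$ is smooth and positive, and
$\Delta\log\rho_L\ge-4/\gamma$.

\noindent
(ii) For all $w\in\bR^2$ and $R>0$,
$$
  \frac\pi\kappa\,|f(w)|^2\le\rho_L(w)
  \le e^{\kappa R^2}\int_{|x-w|\ge R}e^{-|x-w|^2/L^2}|f(x)|^2\,\rd x .
$$
\end{lemma}

\noindent{\it Proof.} (i) Smoothness and positivity are clear. Let
$\theta:=2\ell_B^2/\gamma$. By (\ref{square}) with $\xi=x$, $\eta=w-x$,
$a=2\ell_B^2$ and $b=L^2$,
$$
  \rho_L(w)=e^{-|w|^2/\gamma}\int|F(x+\theta w)|^2e^{-\kappa|x|^2}\rd x
  =e^{-|w|^2/\gamma}\,\|G(w)\|^2,
$$
where $G(w):=F(\,\cdot+\theta w)\in L^2(e^{-\kappa|x|^2}\rd x)$. Since
$|F(x)|^2e^{-B|x|^2/2}$ is bounded and $\kappa>B/2$, the Hilbert space
valued function $G$ is holomorphic in $w$. Hence, by the Schwarz
inequality,
$$
  \Delta\log\|G\|^2
  =4\,\frac{\|G\|^2\|G'\|^2-|\langle G,G'\rangle|^2}{\|G\|^4}\ge0 .
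$$
As $\Delta|w|^2=4$, this proves (i).

(ii) After a magnetic translation we may take $w=0$. If
$F(x)=\sum c_nx^n$, the average of $|F|^2$ over the circle $|x|^2=s$ is
$m(s)=\sum|c_n|^2s^n$, and
$\rho_L(0)=\pi\int_0^\infty e^{-\kappa s}m(s)\,\rd s$. The two inequalities
follow from $|f(0)|^2=m(0)\le m(s)\le m(s+R^2)$. \hfill$\Box$

\medskip

We use part (i) through the following maximum principle, whose short proof
is given in Section \ref{iso}.

\begin{proposition}\label{area}
Let $u\in C^\infty(\bR^2)$ be real and satisfy $\Delta u\ge-4/\gamma$ with
$\gamma>0$. Then for every nonempty compact set $K$,
$$
  \max_Ku\le\max_{\partial K}u+\frac{|K|}{\pi\gamma}.
$$
\end{proposition}

\section{Enlargement of obstacles}\label{enlarge}

In this section and the next we fix $0<L<\ov L<\lambda$ and put
$\gamma:=L^2+2\ell_B^2$. By (\ref{V1}) and (\ref{gauss}) there is $R>0$
such that
$$
  V^{(0)}(x)\ge U(x):=e^{-|x|^2/\ov L^2}\,\one(|x|\ge R).
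$$
The constants $C$ and $C_1$ depend only on $B$, $L$, $\ov L$ and $R$.

There are two further parameters, a length $r\ge1$ and an integer $k\ge1$.
The closed squares of side $r$ of the grid $r\bZ^2$ are called {\it cells}.
Almost surely no impurity lies on the boundary of a cell, and we fix such a
configuration. A cell is {\it occupied} if it contains an impurity and
{\it empty} otherwise. Two cells are neighbors if they intersect, and the
connected components of the family of empty cells are called
{\it clusters}. A cluster with at least $k$ cells is a {\it clearing}. Let
$Z$ be the union of the cells of all clearings.

Choose one impurity in each occupied cell, let $Y$ be the set of the chosen
points, and put $W(x):=\sum_{y\in Y}U(x-y)$. Since $r\ge1$, each unit square
with sides parallel to the axes contains at most four points of $Y$.
Therefore
\begin{equation}\label{W}
  0\le W\le V_\om,\qquad W\le C .
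\end{equation}
Within the lowest Landau level, $W$ dominates a potential that fills the
whole complement of the clearings:

\begin{proposition}\label{comp}
For every $f\in\Ran\Pi$,
$$
  \int_{\bR^2\setminus Z}|f|^2\le Ck^2r^2e^{\sigma r^2}\int W|f|^2,
  \qquad\mbox{where}\quad
  \sigma:=\frac k{\pi\gamma}+\frac2{\ov L^2-L^2}.
$$
\end{proposition}

\noindent{\it Proof.} Let $f\ne0$ and $z\notin Z$. We first find a point
$w$ in an occupied cell such that
\begin{equation}\label{zw}
  \rho_L(z)\le e^{kr^2/(\pi\gamma)}\rho_L(w),\qquad
  |z-w|\le\sqrt2\,(k-1)r .
\end{equation}
If $z$ is in an occupied cell, take $w=z$. Otherwise $z$ lies in the union
$K$ of the cells of a cluster with at most $k-1$ cells. Let $w$ maximize
$\rho_L$ on $\partial K$. Then (\ref{zw}) follows from Lemma \ref{key}(i)
and Proposition \ref{area} with $u=\log\rho_L$. Being a boundary point of
$K$, the point $w$ also lies in a cell that does not belong to the cluster.
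That cell is a neighbor of the cluster, so it is occupied.

Let $y\in Y$ be the chosen impurity of the occupied cell found above. Then
$|w-y|^2\le2r^2$ and $|z-y|\le\sqrt2\,kr$. By (\ref{square}),
$$
  \frac{|x-y|^2}{\ov L^2}\le\frac{|x-w|^2}{L^2}+\frac{|w-y|^2}{\ov L^2-L^2}
  \qquad\mbox{for all }x,
$$
and thus $\rho_L(w)\le e^{2r^2/(\ov L^2-L^2)}\rho_{\ov L}(y)$. We combine
this with (\ref{zw}) and use Lemma \ref{key}(ii) at both ends:
$$
  |f(z)|^2\le C\rho_L(z)\le Ce^{\sigma r^2}\rho_{\ov L}(y)
  \le Ce^{\sigma r^2}\int U(x-y)|f(x)|^2\,\rd x .
$$
Hence for all $z\notin Z$,
$$
  |f(z)|^2\le Ce^{\sigma r^2}\sum_{y\in Y}\one\big(|z-y|\le\sqrt2\,kr\big)
  \int U(x-y)|f(x)|^2\,\rd x .
$$
Integration over $z$ completes the proof. \hfill$\Box$

\section{Proof of the upper bound in Theorem \ref{main}}\label{upper}

Let $\psi$ be a normalized eigenfunction of $H_{Q,\om}$ with eigenvalue at
most $E$. By (\ref{gap}) and (\ref{W}),
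$$
  B\|(1-\Pi)\psi\|^2+\int W|\psi|^2\le E,
$$
and since $W$ is bounded,
$$
  \int W|\Pi\psi|^2\le2\int W|\psi|^2+2\int W|(1-\Pi)\psi|^2\le CE .
$$
As $\psi$ vanishes outside $Q$, Proposition \ref{comp} with $f=\Pi\psi$
gives
$$
  1\le2\int_Q|\Pi\psi|^2+2\|(1-\Pi)\psi\|^2
  \le2\int_{Q\cap Z}|\Pi\psi|^2+C_1k^2r^2e^{\sigma r^2}E .
$$
Now keep $k$ fixed and define $r$ by $E=e^{-(\sigma+1)r^2}$. If $E$ is small
enough, independently of $Q$ and $\om$, then $r\ge1$ and the last term
$C_1k^2r^2e^{-r^2}$ is at most $\frac12$. So
$\int_{Q\cap Z}|\Pi\psi|^2\ge\frac14$. Summing over an orthonormal basis of
eigenfunctions in $\Ran P_E(H_{Q,\om})$ and using (\ref{bessel}), we obtain
\begin{equation}\label{count}
  \Tr P_E(H_{Q,\om})\le\frac{2B}\pi\,|Q\cap Z| .
\end{equation}

Let $a_k$ be the number of connected families of exactly $k$ cells that
contain a given cell. It is finite and does not depend on $r$. If a cell
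belongs to a clearing, then one of these $a_k$ families consists of empty
cells. This has probability at most $a_ke^{-\nu kr^2}$, so
$\cE|Q\cap Z|\le a_ke^{-\nu kr^2}|Q|$. By (\ref{dens}) and (\ref{count}),
$$
  N(E)\le\frac{2B}\pi\,a_k\,e^{-\nu kr^2}
  =\frac{2B}\pi\,a_k\,E^{\nu k/(\sigma+1)}
$$
for all small $E$, and therefore
$$
  \limsup_{E\searrow0}\frac{\log N(E)}{|\log E|}\le-\frac{\nu k}{\sigma+1}.
$$
By the definition of $\sigma$, the right side tends to
$-\pi\nu\gamma=-\pi\nu(L^2+2\ell_B^2)$ as $k\to\infty$. Since $L<\lambda$
was arbitrary, the upper bound follows. \hfill$\Box$

\section{Estimate on the maximum in terms of the area}\label{iso}

We now prove Proposition \ref{area}. Let $m:=\max_{\partial K}u$ and
$M:=\max_Ku$; we may assume $m<M$. By Sard's theorem, almost every
$t\in(m,M)$ is a regular value of $u$. For such $t$ the set
$\Omega_t:=\{x\in K:u(x)>t\}$ is nonempty and open, and its boundary is the
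smooth compact curve $\Gamma_t:=\{x\in K:u(x)=t\}$, possibly with several
components. The divergence theorem gives
$$
  \int_{\Gamma_t}|\nabla u|=-\int_{\Omega_t}\Delta u\le\frac4\gamma|\Omega_t| .
$$
By the isoperimetric and Schwarz inequalities,
$$
  4\pi|\Omega_t|\le\mbox{length}(\Gamma_t)^2
  \le\int_{\Gamma_t}|\nabla u|\int_{\Gamma_t}\frac1{|\nabla u|}
  \le\frac4\gamma|\Omega_t|\int_{\Gamma_t}\frac1{|\nabla u|}.
$$
Thus $\int_{\Gamma_t}|\nabla u|^{-1}\ge\pi\gamma$, and the coarea formula
yields
$$
  |K|\ge\int_m^M\Big(\int_{\Gamma_t}\frac1{|\nabla u|}\Big)\rd t
  \ge\pi\gamma(M-m). \qquad\Box
$$

\section{Proof of the lower bound in Theorem \ref{main}}\label{lower}

This bound is due to \cite{HLW1}. We obtain it by the usual device of a
trial function in an empty disk. Fix $\Lambda>\lambda$ and now let
$\gamma:=\Lambda^2+2\ell_B^2$. By (\ref{V1}) and (\ref{gauss}),
$$
  I:=\int V^{(0)}(x)\,e^{|x|^2/\Lambda^2}\rd x<\infty .
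$$
For $r\ge1$ let $\psi(x):=\chi(x)e^{-B|x|^2/4}$ with
$\chi(x):=\min\{1,(r+1-|x|)_+\}$. Its norm is bounded from below uniformly
in $r$. Since $Te^{-B|x|^2/4}=0$, its kinetic energy is
$$
  \frac12\int|\nabla\chi|^2e^{-B|x|^2/2}\rd x
  \le\frac\pi Be^{-Br^2/2}\le\frac\pi Be^{-r^2/\gamma}.
$$
By (\ref{square}) we have $B|x|^2/2+|x-y|^2/\Lambda^2\ge|y|^2/\gamma$, so
an impurity at $y$ contributes the potential energy
$$
  \int V^{(0)}(x-y)|\psi(x)|^2\rd x\le I\,e^{-|y|^2/\gamma}.
$$

The disk $\{|y|<r\}$ contains no impurity with probability
$e^{-\pi\nu r^2}$. Conditioned on this event, the expected potential energy
of $\psi$ is at most
$$
  \nu I\int_{|y|\ge r}e^{-|y|^2/\gamma}\rd y=\pi\nu\gamma I\,e^{-r^2/\gamma}.
$$
By Markov's inequality there is a constant $C_2$, independent of $r$, such
that with probability at least $\frac12e^{-\pi\nu r^2}$ the Rayleigh
quotient of $\psi$ for $H_\om$ is at most $C_2e^{-r^2/\gamma}$. For small
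$E$ we choose $r\ge1$ so that $C_2e^{-r^2/\gamma}=E$.

A large square $Q$ contains $(1-o(1))|Q|/(2r+2)^2$ disjoint open squares of
side $2r+2$. Each of them carries a magnetic translate of $\psi$, for which
the same probability bound holds by stationarity. These translates are
orthogonal both in $L^2$ and with respect to the form of $H_{Q,\om}$. By
the min-max principle, $\Tr P_E(H_{Q,\om})$ is at least the number of those
whose Rayleigh quotient is at most $E$. Taking expectations,
$$
  N(E)\ge\frac{e^{-\pi\nu r^2}}{2(2r+2)^2},\qquad r^2=\gamma\log(C_2/E).
$$
Hence
$\liminf_{E\searrow0}\log N(E)/|\log E|\ge-\pi\nu(\Lambda^2+2\ell_B^2)$.
Letting $\Lambda\searrow\lambda$ finishes the proof of Theorem \ref{main}.
\hfill$\Box$

\end{document}
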